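\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[breaklinks]{hyperref}

\numberwithin{equation}{section}

\newcommand{\td}{\,\mathrm{d}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\renewcommand\Re{\operatorname{Re}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\frakg}{\mathfrak{g}}
\newcommand{\frakp}{\mathfrak{p}}
\newcommand{\frakn}{\mathfrak{n}}
\newcommand{\fraka}{\mathfrak{a}}
\newcommand{\frakm}{\mathfrak{m}}
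\newcommand{\blank}{\,\cdot\,}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{thmalph}{Theorem}
\renewcommand{\thethmalph}{\Alph{thmalph}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Knapp--Stein type operators without resolution]{Knapp--Stein type operators for symmetric pairs without resolution of singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a reductive symmetric pair $(G,H)$, M\"ollers, {\O}rsted and Oshima constructed a meromorphic family of intertwining operators from spherical principal series of $G$ to spherical principal series of $H$. Their continuation rests on the theorem on complex powers of real analytic functions, and thereby on resolution of singularities. We give a short self-contained proof of their theorem, including the normalization by Gamma factors. The integral kernel is locally a product of powers of polynomials. Modulo a prime such a product satisfies an explicit Bernstein--Sato identity, and generic freeness carries this information back to characteristic zero.
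\end{abstract}

\maketitle

\section*{Introduction}

Intertwining operators between induced representations are usually given by integrals which converge only on a cone of parameters, so they have to be continued before they can be used. This is true of the Knapp--Stein operators, and also of the \textit{symmetry breaking operators} which map a representation of a group $G$ to a representation of a subgroup $H$. Kobayashi--Speh~\cite{KS15} studied the latter in detail for rank one orthogonal groups. For general symmetric pairs a meromorphic family was constructed by M\"ollers--{\O}rsted--Oshima~\cite{MOO16}, and Frahm--{\O}rsted~\cite{FO19} derived vector-valued versions from it.

The purpose of this paper is an elementary proof of the main theorem of \cite{MOO16}. We begin with its statement.

\subsection{The operators}

Let $G$ be a real reductive group of Harish-Chandra class with Cartan involution $\theta$, and put $K=G^\theta$. Let $\sigma$ be an involution commuting with $\theta$ and $H$ an open subgroup of $G^\sigma$. Fix a standard parabolic subgroup $P=MAN$ with opposite $\overline{P}=\theta(P)=MA\overline{N}$, and a representative $\tilde{w}_0\in K$ of the longest Weyl group element $w_0$. On the open dense set $\overline{N}P$ define $a(g)\in A$ by $g\in\overline{N}Ma(g)N$. For $\alpha,\beta\in\fraka_\CC^*$ consider the kernel
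\[ K_{\alpha,\beta}(g,h)=a(\tilde{w}_0^{-1}g^{-1}h)^\alpha\,a(\tilde{w}_0^{-1}g^{-1}\sigma(g))^\beta,\qquad g\in G,\ h\in H. \]
The hypotheses of \cite{MOO16}, which are in force throughout, are
\begin{gather}
 \tilde{w}_0^{-1}P\tilde{w}_0=\overline{P},\tag{G}\label{eq:G}\\
 \sigma(P)=P,\tag{H}\label{eq:H}\\
 \mbox{$K_{\alpha,\beta}$ is defined at some point of $G\times H$.}\tag{D}\label{eq:D}
\end{gather}
Then $P_H=P\cap H=M_HA_HN_H$ is parabolic in $H$. The group $G$ acts from the left on
\[ I^G(\nu)=\{f\in C^\infty(G):f(gman)=a^{-\nu-\rho}f(g)\},\qquad\nu\in\fraka_\CC^*, \]
where $\rho=\frac12\tr\ad|_\frakn$. Restriction to $K$ realizes this as a representation $\pi_\nu$ on $C^\infty(X)$, with $X=K/(M\cap K)\cong G/P$. The objects $K_H$, $\rho_H$, $I^H(\nu')$, $\tau_{\nu'}$ and $X_H$ are defined in the same way for $(H,P_H)$. We write $\fraka_+^*\subseteq\fraka^*$ for the closed cone of dominant elements.

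\begin{thmalph}[{\cite[Theorems A and 3.3]{MOO16}}]\label{thm:A}
\begin{enumerate}[(1)]
\item For $\Re\alpha,\Re\beta\in\fraka_+^*$ and $f\in C^\infty(X)$ the integral
\[ A(\alpha,\beta)f(k_H)=\int_KK_{\alpha,\beta}(k,k_H)f(k)\td k,\qquad k_H\in K_H, \]
is absolutely convergent. It defines a continuous operator $C^\infty(X)\to C^\infty(X_H)$, which is holomorphic in $(\alpha,\beta)$ for $\Re\alpha,\Re\beta$ in the interior of $\fraka_+^*$.
\item The family $A(\alpha,\beta)$ continues meromorphically to $\fraka_\CC^*\times\fraka_\CC^*$. In fact, there are finitely many $X_i,Y_i\in\fraka$ and $d_i\in\ZZ$ for which
\[ \prod_i\Gamma\big(\alpha(X_i)+\beta(Y_i)+d_i\big)^{-1}\cdot A(\alpha,\beta) \]
extends to an entire family of continuous operators that is not identically zero.
\item At each regular point we have $A(\alpha,\beta)\in\Hom_H(\pi_\nu|_H,\tau_{\nu'})$, where
\begin{equation}
 \nu=-w_0\alpha+\sigma\beta-w_0\beta+\rho,\qquad\nu'=-\alpha|_{\fraka_\CC^\sigma}-\rho_H.\label{eq:Parameters}
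\end{equation}
\end{enumerate}
\end{thmalph}

The uniqueness results of \cite{MOO16} for particular pairs are a separate matter and are not treated here.

\subsection{The known proof}

The difficulty lies in part (2). In \cite{MOO16} the Cartan--Helgason Theorem is used to write the kernel as a product of complex powers of real analytic functions. The continuation of such products, with its Gamma factors, is then quoted from Atiyah~\cite{Ati70}, Bernstein--Gelfand~\cite{BG69} and Sabbah~\cite{Sab87}. Its classical proof uses Hironaka's theorem. Other approaches to complex powers use a local resolution algorithm~\cite{Gre07} or subanalytic preparation~\cite{CCRS23}. For polynomials, Bernstein's dimension count~\cite{Ber72} gives meromorphy without any monomialization. It does not show that the poles lie on rational hyperplanes, which is needed for (2).

\subsection{Bernstein--Sato identities modulo $p$}

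Let $f_1,\ldots,f_r\in\CC[x_1,\ldots,x_n]$ be non-zero, and write $f^s=f_1^{s_1}\cdots f_r^{s_r}$ and $\1=(1,\ldots,1)$. Let $\calB\subseteq\CC[s]$ be the ideal of all $b$ for which there is a formal identity
\[ b(s)f^s=D(s)f^{s+\1} \]
with a differential operator $D(s)$ whose coefficients are polynomials in $x$ and $s$. We call a linear form $\ell(s)$ \textit{positive} if it is non-zero and has coefficients in $\NN_0$.

\begin{thmalph}\label{thm:B}
The ideal $\calB$ is non-zero. Up to a constant, the greatest common divisor of its elements is a product of factors $\ell(s)+d$ with $\ell$ positive and $d\in\ZZ$.
\end{thmalph}

This statement is known. For $r=1$ it is due to Bernstein~\cite{Ber72} and Kashiwara~\cite{Kas76}, whose proof of rationality uses resolution, and in general it is due to Sabbah~\cite{Sab87} and Gyoja~\cite{Gyo93}. Our contribution is the two-page proof in Section~\ref{sec:BS}, which we have not found in the literature. Its model is the congruence
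\[ (s^p-s)\,x^s\equiv\Big(\frac{\mathrm{d}}{\mathrm{d}x}\Big)^px^{s+p}\pmod p. \]
We show that every $f^s$ satisfies a similar congruence, with $s^p-s$ replaced by a product of factors $\ell(s)^p-\ell(s)$. Existence, linearity and rationality are all read off from this one identity.

Neither resolution nor the theory of holonomic modules is used. Beyond basic algebraic geometry and complex analysis, the only input is the classical Fact~\ref{fct:Frobenius} on roots of a polynomial modulo primes, and it serves only to make the $d_i$ integers. On the side of the group, determinants of the adjoint action replace the Cartan--Helgason Theorem and show at once that the kernel is defined almost everywhere.

Several ideas are borrowed. Deducing rationality of exponents from $p$-curvature is the strategy of Katz's proof of the monodromy theorem~\cite{Kat70}. The $p$-curvature of $x^s$ is classical, and reduction modulo $p$ of modules over the Weyl algebra is developed by Kontsevich~\cite[\S2]{Kon09} and Bitoun~\cite{Bit19}. The modules $\calN_k$ and the shift in Section~\ref{sec:Lift} are those of \cite{Kas76}. Lemma~\ref{lem:Free} is Grothendieck's generic freeness, proved with leading coefficients as by Vasconcelos (see \cite{CS23}). Lemma~\ref{lem:Forms} is a simple case of known results on the slopes of Bernstein--Sato ideals (see \cite{Sab87,BMM02}). The equivariance of the kernel and the passage to the distribution $K_{\alpha,\beta}(\blank,e)$ follow \cite{MOO16}.

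\subsection{Outlook}

Two questions are left open by the method.
\begin{itemize}
\item (Location of the poles) The directions of the polar hyperplanes come from orders of vanishing along curves, but the integers $d_i$ are not computed.
\item (Higher codimension) Sabbah and Gyoja show more than Theorem~\ref{thm:B}, namely that a single element of $\calB$ is a product of rational linear factors. This is not needed for Theorem~\ref{thm:A}, and we do not know whether it follows from the same congruence.
\end{itemize}

\section{Parabolic subgroups and the invariant kernel}\label{sec:Kernel}

We show that in suitable charts of $X$ the kernel is a product of powers of polynomials. For the structure theory used here see \cite[Chapter VII]{Kna02}.

\subsection{Notation}

By \eqref{eq:G}, conjugation with $\tilde{w}_0$ preserves $M$ and $A$ and interchanges $N$ and $\overline{N}$. By \eqref{eq:H}, the involution $\sigma$ preserves each of $K$, $M$, $A$, $N$ and $\overline{N}$. If $p$ lies in $P$ or $\overline{P}$ and has $A$-component $a$, we put $p^\lambda=a^\lambda$. We have $M_H\subseteq M$, $N_H\subseteq N$ and $\fraka_H=\fraka^\sigma\oplus(\fraka_H\cap\frakm)$. In \eqref{eq:Parameters} the form $\alpha|_{\fraka_\CC^\sigma}$ is extended by zero on the second summand, so that
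\begin{equation}
 (m_Ha_Hn_H)^\alpha=a_H^{-\nu'-\rho_H}.\label{eq:CharacterPH}
\end{equation}
If a function $\Phi$ on $G$ satisfies $\Phi(gp)=p^{-2\rho}\Phi(g)$ for $p\in P$ and is integrable over $K$, then by \cite[(7.4)]{Kna86}
\begin{equation}
 \int_K\Phi(gk)\td k=\int_K\Phi(k)\td k\qquad\mbox{for all }g\in G.\label{eq:InvariantIntegral}
\end{equation}

\subsection{The function $a^\lambda$}

Let $P_1,\ldots,P_v$ be the maximal proper parabolic subgroups containing $P$. Write $\frakg=\overline{\frakp}_j\oplus\frakn_j$, where $\frakn_j$ is the nilradical of $\frakp_j$, and let $\mathrm{pr}_j$ be the projection onto $\frakn_j$. Define a real analytic function on $G$ and an element of $\fraka^*$ by
\[ \Delta_j(g)=\det\big(\mathrm{pr}_j\circ\Ad(g)|_{\frakn_j}\big)^2,\qquad\varpi_j=2\tr\ad|_{\frakn_j}. \]
The $\varpi_j$ are positive multiples of the fundamental weights attached to the $P_j$. Hence each $\lambda\in\fraka_\CC^*$ has a unique expression
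\[ \lambda=\lambda_0+\lambda_1\varpi_1+\cdots+\lambda_v\varpi_v,\qquad\lambda_0|_{\fraka\cap[\frakg,\frakg]}=0,\quad\lambda_1,\ldots,\lambda_v\in\CC, \]
and $\Re\lambda\in\fraka_+^*$ means that $\Re\lambda_j\geq0$ for $1\leq j\leq v$.

\begin{lemma}\label{lem:Determinants}
\begin{enumerate}[(1)]
\item $\Delta_j(\overline{p}gp)=\overline{p}^{\,\varpi_j}\Delta_j(g)\,p^{\varpi_j}$ for $\overline{p}\in\overline{P}$ and $p\in P$.
\item $\overline{N}P=\{g\in G:\Delta_1(g)\cdots\Delta_v(g)\neq0\}$.
\item $a(k)^\lambda=\Delta_1(k)^{\lambda_1}\cdots\Delta_v(k)^{\lambda_v}$ for $k\in K\cap\overline{N}P$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The group $P$ acts on $\frakn_j$, and $\overline{P}$ acts on $\frakg/\overline{\frakp}_j\cong\frakn_j$. In both cases the squared determinant is the character $\varpi_j$, because $N$ and $\overline{N}$ act unipotently and $M$ has no non-trivial positive character.

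(2) By (1) we have $\Delta_j(g)=a(g)^{\varpi_j}\neq0$ on $\overline{N}P$. Conversely, suppose that no $\Delta_j$ vanishes at $g$. By the Bruhat decomposition $g\in\overline{P}\tilde{w}P$ for some Weyl group element $w$, and then $\Delta_j(\tilde{w})\neq0$. So $\Ad(\tilde{w})\frakn_j$ is a sum of root spaces which meets $\overline{\frakp}_j$ trivially, and therefore equals $\frakn_j$. Thus $\tilde{w}\in\bigcap_jP_j=P$ and $g\in\overline{N}P$.

(3) It remains to see that $a(k)^{\lambda_0}=1$. The character $\lambda_0$ of $A$ extends to a character of $G$ which is trivial on $K$, $M$, $N$ and $\overline{N}$. Its value at $k$ is both $1$ and $a(k)^{\lambda_0}$.
\end{proof}

\subsection{The kernel in flat coordinates}

Put $r=2v$ and $s=(\alpha_1,\ldots,\alpha_v,\beta_1,\ldots,\beta_v)\in\CC^r$.

\begin{proposition}\label{prop:Kernel}
\begin{enumerate}[(1)]
\item For $h'\in H$, $p\in P$, $p_H\in P_H$ and $\nu$ as in \eqref{eq:Parameters},
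\[ K_{\alpha,\beta}(h'gp,h'hp_H)=p^{\nu-\rho}\,p_H^\alpha\,K_{\alpha,\beta}(g,h), \]
and one side is defined if and only if the other is.
\item The manifold $X$ is covered by charts with coordinates $x\in\RR^n$ in which
\[ K_{\alpha,\beta}(k,e)=e^{s_1\psi_1(x)+\cdots+s_r\psi_r(x)}f_1(x)^{s_1}\cdots f_r(x)^{s_r}. \]
Here the $\psi_j$ are smooth real functions and the $f_j$ are non-zero, non-negative polynomials. The left side is defined precisely where no $f_j$ vanishes.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The element $h'$ cancels since $\sigma(h')=h'$. Now use $a(\overline{p}gp)^\lambda=\overline{p}^{\,\lambda}a(g)^\lambda p^\lambda$. The element $\overline{p}=\tilde{w}_0^{-1}p^{-1}\tilde{w}_0\in\overline{P}$ contributes $p^{-w_0\alpha-w_0\beta}$, the element $\sigma(p)\in P$ contributes $p^{\sigma\beta}$, and $p_H$ contributes $p_H^\alpha$.

(2) For $1\leq j\leq v$ put
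\[ u_j(g)=\Delta_j(\tilde{w}_0^{-1}g^{-1}),\qquad u_{v+j}(g)=\Delta_j(\tilde{w}_0^{-1}g^{-1}\sigma(g)). \]
By Lemma~\ref{lem:Determinants} the kernel is defined at $(g,e)$ exactly when $g$ lies in $U=\{u_1\cdots u_r\neq0\}$, and $K_{\alpha,\beta}(k,e)=\prod_ju_j(k)^{s_j}$ for $k\in K\cap U$. Moreover $u_j(gp)=p^{\chi_j}u_j(g)$ for certain $\chi_j\in\fraka^*$. The open set $U$ is right $P$-invariant, and it is non-empty by \eqref{eq:D} and (1).

For $k_0\in K$ take the chart $x\mapsto k_0\exp(x)P$, $x\in\overline{\frakn}\cong\RR^n$, and put $f_j(x)=u_j(k_0\exp x)$. This is a polynomial, since $\ad x$ and $\ad\sigma x$ are nilpotent. It is non-zero, since the dense set $k_0\overline{N}P$ meets $U$. Finally, write $k_0\exp x=k(x)p(x)$ with $k(x)\in K$ and $p(x)\in P$ depending smoothly on $x$. Then $u_j(k(x))=p(x)^{-\chi_j}f_j(x)$, which gives the formula.
\end{proof}

\section{Bernstein--Sato identities by reduction modulo $p$}\label{sec:BS}

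In this section we prove Theorem~\ref{thm:B}. It is independent of Section~\ref{sec:Kernel}, and the letter $p$ now denotes a prime. Put
\[ F=f_1\cdots f_r,\qquad\xi_i=\sum_{j=1}^rs_j\frac{\partial_if_j}{f_j}\quad(1\leq i\leq n). \]
For a commutative ring $S$ let $D_S$ be the Weyl algebra over $S$, with generators $x_i$ and $\partial_i$. If $R\subseteq\CC$ is a subring containing the coefficients of the $f_j$, then
\[ \calM_R=R[s,x,F^{-1}]\,f^s,\qquad\partial_i(uf^s)=(\partial_iu+\xi_iu)f^s, \]
is a $D_{R[s]}$-module. Here $f^s$ is a free generator over $R[s,x,F^{-1}]$. In this notation $\calB=\{b\in\CC[s]:bf^s\in D_{\CC[s]}Ff^s\}$.

\subsection{Generic freeness}

\begin{lemma}\label{lem:Free}
Let $S$ be an integral domain, $S'$ a finitely generated commutative $S$-algebra and $V$ a cyclic $D_{S'}$-module. Then $V[g^{-1}]$ is free over $S[g^{-1}]$ for some non-zero $g\in S$.
\end{lemma}

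\begin{proof}
We may assume that $S'=S[z]$ is a polynomial ring in finitely many variables and that $V=D_{S'}/I$. Order the $S$-basis $z^ax^b\partial^c$ of $D_{S'}$ by total degree and then lexicographically. Left multiplication by a basis element adds its exponent to the leading exponent and preserves the leading coefficient. So the set $E$ of leading exponents of non-zero elements of $I$ is closed under increasing any coordinate. By Dickson's Lemma it has finitely many minimal elements. Realize each of them by an element of $I$, and let $g$ be the product of the leading coefficients of these elements.

Over $S[g^{-1}]$, each monomial with exponent in $E$ is congruent modulo $I[g^{-1}]$ to a combination of smaller monomials. Hence the monomials with exponent outside $E$ span $V[g^{-1}]$. They are independent by the definition of $E$.
\end{proof}

\subsection{The linear forms}

\begin{lemma}\label{lem:Forms}
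There are pairwise non-proportional positive forms $\ell_1,\ldots,\ell_m$, an integer $e\geq1$ and a complex polynomial $h$ such that
\begin{equation}
 \big(\ell_1(s)\cdots\ell_m(s)\big)^e=F\cdot h(x,s,\xi).\label{eq:Forms}
\end{equation}
\end{lemma}

\begin{proof}
Let $Z$ be the irreducible affine variety with coordinate ring $\CC[x,s,\xi]\subseteq\CC(x,s)$, and let $z\in Z$ be a zero of $F$. Choose an irreducible curve in $Z$ through $z$ on which $F$ does not vanish identically. On its normalization, take a local parameter $t$ at a point above $z$. The functions $x_i,s_j,\xi_i$ become power series in $t$. The series $f_j$ have finite orders $n_j\geq0$, which are not all zero. By the chain rule
\[ \sum_js_j\,\frac{1}{f_j}\frac{\mathrm{d}f_j}{\mathrm{d}t}=\sum_i\xi_i\frac{\mathrm{d}x_i}{\mathrm{d}t}. \]
The right side has no pole, so the residue $\sum_jn_js_j(z)$ of the left side is zero.

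Thus every zero of $F$ on $Z$ is a zero of a positive form. There are countably many such forms, and an irreducible complex variety is not a countable union of proper closed subsets. So on each of the finitely many components of $\{F=0\}\subseteq Z$ some positive form vanishes identically. The Nullstellensatz now gives \eqref{eq:Forms}.
\end{proof}

\subsection{An identity modulo $p$}

Fix a finitely generated subring $R\subseteq\CC$ containing the coefficients of $h$ and of the $f_j$. For a prime $p$ put
\[ L_p=\prod_{\mu=1}^m\big(\ell_\mu(s)^p-\ell_\mu(s)\big)^e\in\ZZ[s]. \]

\begin{lemma}\label{lem:ModP}
$L_pf^s\in D_{R[s]}Ff^s+p\calM_R$.
\end{lemma}

\begin{proof}
We compute in $\calM_R/p\calM_R=\Lambda[s]f^s$, where $\Lambda=(R/pR)[x,F^{-1}]$. Let $\phi$ be the ring endomorphism of $\Lambda[s]$ which is the Frobenius map on $\Lambda$ and sends $s_j$ to $s_j^p-s_j$. We claim that
\begin{equation}
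 \partial_i^p\mbox{ acts on $\Lambda[s]f^s$ as multiplication by }\phi(\xi_i).\label{eq:pCurvature}
\end{equation}
On $\Lambda[s]$ the operator $\partial_i^p$ is a derivation which kills $R$, $x$ and $s$, so it is zero. By the Leibniz rule it therefore acts on $\Lambda[s]f^s$ as multiplication by the element $\eta=(\partial_i+\xi_i)^p1$ of $\Lambda[s]$. Both $\eta$ and $\phi(\xi_i)$ differ from $\xi_i^p$ by terms of degree less than $p$ in $s$. Both vanish at every $k\in\{0,\ldots,p-1\}^r$, since $\eta(k)=f^{-k}\partial_i^pf^k=0$. By Lagrange interpolation $\eta=\phi(\xi_i)$, which proves \eqref{eq:pCurvature}.

Now apply $\phi$ to \eqref{eq:Forms}. The $\ell_\mu$ have integer coefficients, so the left side becomes $L_p$. Let $h'$ be $h$ with its coefficients raised to the $p$-th power. Then \eqref{eq:pCurvature} gives
\[ L_pf^s=h'\big(x^p,\phi(s),\phi(\xi)\big)F^pf^s=h'(x^p,s^p-s,\partial^p)\,F^pf^s, \]
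where powers of $x$, $s$ and $\partial$ are taken componentwise.
\end{proof}

\subsection{Return to characteristic zero}\label{sec:Lift}

For $k\in\ZZ$ let $\calN_k=D_{R[s]}F^kf^s$. These submodules decrease with $k$, and their union is $\calM_R$. Put $\calQ=\calN_0/\calN_1$, a cyclic $D_{R[s]}$-module. By Lemma~\ref{lem:Free} with $S=\ZZ$, after adjoining to $R$ the inverse of one integer we may assume that $\calQ$ is a torsion-free abelian group.

\begin{lemma}\label{lem:Quotient}
\begin{enumerate}[(1)]
\item For every prime $p$, the polynomial $L_p$ annihilates $\calQ/p\calQ$.
\item Let $0\neq b\in\ZZ[s]$. If $(\calQ/p\calQ)[b^{-1}]=0$ for infinitely many $p$, then a power of $b$ lies in $\calB$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The shift $u(s,x)f^s\mapsto u(s+\1,x)Ff^s$ is an additive bijection of $\calM_R$. It commutes with the $x_i$ and $\partial_i$ and intertwines $s_j$ with $s_j+1$, so it maps $\calN_k$ onto $\calN_{k+1}$. Hence every $\calN_k/\calN_{k+1}$ is torsion-free, and so is $\calM_R/\calN_0$. This means that $\calN_0\cap p\calM_R=p\calN_0$. Lemma~\ref{lem:ModP} therefore improves to $L_pf^s\in\calN_1+p\calN_0$. The claim follows since $L_p$ is central and $f^s$ generates $\calQ$.

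(2) The module $V=\calQ[b^{-1}]$ is cyclic over $D_{R[s,b^{-1}]}$. By Lemma~\ref{lem:Free} there is an integer $a\neq0$ such that $V[a^{-1}]$ is free over $\ZZ[a^{-1}]$. As $V=pV$ for some $p\nmid a$, the rank is zero. So a power of $ab$ kills the class of $f^s$ in $\calQ$.
\end{proof}

For rationality we use the following consequence of the density theorem of Frobenius.

\begin{fact}[{see \cite[Theorem 1]{Ser03}}]\label{fct:Frobenius}
If $q\in\ZZ[y]$ is irreducible over $\QQ$ and has degree at least two, then there are infinitely many primes $p$ such that $q$ has no root in $\FF_p$.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
For each $\mu$ apply Lemma~\ref{lem:Free} to $\calQ$ with $S=\ZZ[y]$ and $S'=R[s]$, where $y$ acts as $\ell_\mu$. We obtain a non-zero $g_\mu\in\ZZ[y]$ such that $\calQ[g_\mu(\ell_\mu)^{-1}]$ is free over $\ZZ[y,g_\mu^{-1}]$. Its reduction modulo $p$ is free over $\FF_p[y,g_\mu^{-1}]$, and on this ring multiplication by $y^p-y$ is injective. Since localization is exact, we have for all $p$:
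\begin{equation}
 \ell_\mu^p-\ell_\mu\mbox{ is injective on $(\calQ/p\calQ)[b^{-1}]$ whenever $g_\mu(\ell_\mu)$ divides $b$ in $\ZZ[s]$.}\label{eq:Injective}
\end{equation}

\textit{Existence and linearity.} Take $b=g_1(\ell_1)\cdots g_m(\ell_m)$. On $(\calQ/p\calQ)[b^{-1}]$ the polynomial $L_p$ is injective by \eqref{eq:Injective} and zero by Lemma~\ref{lem:Quotient}~(1). So this module vanishes for all $p$, and a power of $b$ lies in $\calB$ by Lemma~\ref{lem:Quotient}~(2). In particular $\calB\neq0$, and each irreducible common divisor of $\calB$ is proportional to some $\ell_\mu-c$ with $g_\mu(c)=0$.

\textit{Rationality.} Suppose that $c\notin\QQ$ and, say, $\mu=1$. Let $q\in\ZZ[y]$ be the primitive minimal polynomial of $c$. By Gauss' Lemma $g_1=q^j\tilde{g}_1$ with $\tilde{g}_1\in\ZZ[y]$ and $\tilde{g}_1(c)\neq0$. Put
\[ \tilde{b}=\tilde{g}_1(\ell_1)\,g_2(\ell_2)\cdots g_m(\ell_m),\qquad\mbox{so that }b=q(\ell_1)^j\,\tilde{b}. \]
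On $(\calQ/p\calQ)[\tilde{b}^{-1}]$ the factors of $L_p$ with $\mu\geq2$ are still injective, so $(\ell_1^p-\ell_1)^e$ acts as zero. If $q$ has no root in $\FF_p$, then $q$ is coprime to $(y^p-y)^e$ in $\FF_p[y]$, and $q(\ell_1)$ acts invertibly. For these $p$,
\[ (\calQ/p\calQ)[\tilde{b}^{-1}]=(\calQ/p\calQ)[b^{-1}]=0. \]
By Fact~\ref{fct:Frobenius} and Lemma~\ref{lem:Quotient}~(2), a power of $\tilde{b}$ lies in $\calB$. But $\ell_1-c$ does not divide $\tilde{b}$, because $\tilde{g}_1(c)\neq0$ and the $\ell_\mu$ are pairwise non-proportional. So $\ell_1-c$ is not a common divisor of $\calB$. Hence only rational $c$ occur, and clearing denominators finishes the proof.
\end{proof}

\section{Intertwining operators between principal series}

We first turn Theorem~\ref{thm:B} into a statement about distributions and then apply it to the kernel.

A family of distributions is called holomorphic if its pairing with each test function is. By the Banach--Steinhaus Theorem such a family is bounded by a single $C^m$-norm, for parameters and supports in given compact sets. By Cauchy's formula it is then locally a power series converging in the dual norm. In particular it may be paired with a holomorphic family of test functions with support in a fixed compact set, and the result is holomorphic.

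\subsection{Complex powers of polynomials}

\begin{proposition}\label{prop:Powers}
Let $f_1,\ldots,f_r$ be non-zero, non-negative polynomials on $\RR^n$. There are finitely many positive forms $\ell_i$ and integers $d_i$ such that, with
\[ \gamma(s)=\prod_i\Gamma(\ell_i(s)+d_i)^{-1}, \]
the family $\gamma(s)f^s\in\calD'(\RR^n)$ extends from $\{\Re s_j>0\ \forall j\}$ to an entire family.
\end{proposition}

\begin{proof}
Let $b_0=\prod_i(\ell_i+d_i)$ be the greatest common divisor from Theorem~\ref{thm:B}, and use its factors to define $\gamma$. Each $\ell_i(\1)$ is a positive integer, so $\Gamma(z+1)=z\Gamma(z)$ gives
\[ \gamma(s)=b_0(s)q(s)\gamma(s+\1) \]
with a polynomial $q$. Put $T(s)=\gamma(s)f^s$ and $\Omega_k=\{s:\Re s_j>-k\ \forall j\}$. Then $T$ is holomorphic on $\Omega_0$.

Let $b_0c\in\calB$, say $b_0(s)c(s)f^s=D(s)f^{s+\1}$. If all $\Re s_j$ are large, then $f^s$ is as often differentiable as we wish, and its derivatives obey the formal rules. So the identity holds between distributions for such $s$, and hence on $\Omega_0$. It can be written as
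\begin{equation}
 c(s)T(s)=q(s)D(s)T(s+\1).\label{eq:Recursion}
\end{equation}

Suppose that $T$ extends holomorphically to $\Omega_k$. Then the right side of \eqref{eq:Recursion} is holomorphic on $\Omega_{k+1}$, and division by $c$ extends $T$ to $\Omega_{k+1}\cap\{c\neq0\}$. For different $c$ these extensions agree by the identity theorem. The polynomials $c$ have no common factor, so their common zero set has codimension at least two. By Riemann's second extension theorem, $\langle T(s),\varphi\rangle$ extends holomorphically across this set for each test function $\varphi$. The new values are limits of sequences of distributions and hence are distributions. Thus $T$ extends to $\Omega_{k+1}$, and induction completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}

The condition $\Re\alpha,\Re\beta\in\fraka_+^*$ means that all $\Re s_j\geq0$. In this range Proposition~\ref{prop:Kernel}~(2) shows that $K_{\alpha,\beta}(\blank,e)$ is defined almost everywhere on the compact manifold $X$ and is bounded, locally uniformly in $s$. It therefore defines a distribution $T_s\in\calD'(X)$. By dominated convergence, $T_s$ is continuous in $s$ on this range and holomorphic in its interior.

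\medskip
\noindent\textit{Convergence.} By Proposition~\ref{prop:Kernel}~(1) and the invariance of $\mathrm{d}k$, the integral converges absolutely and
\begin{equation}
 A(\alpha,\beta)f(k_H)=\langle T_s,f(k_H\blank)\rangle.\label{eq:Pairing}
\end{equation}
The same proposition shows that this function is right-invariant under $M_H\cap K_H$. For any distribution $T$ of order $m$ on $X$, the function $k_H\mapsto\langle T,f(k_H\blank)\rangle$ is smooth. Its $C^j$-norm is at most a constant times $\|T\|_{(C^m)'}\|f\|_{C^{m+j}}$. So a holomorphic family of distributions yields a holomorphic family of continuous operators. This proves (1).

\medskip
\noindent\textit{Continuation.} If $P=G$, then $X$ is a point and there is nothing to continue. Otherwise choose a finite partition of unity subordinate to the charts of Proposition~\ref{prop:Kernel}~(2). In each chart $T_s$ is $f^s$ multiplied by an entire family of smooth functions. Let $\gamma$ be the product of the functions which Proposition~\ref{prop:Powers} provides for these charts. As $1/\Gamma$ is entire, $\gamma(s)T_s$ extends to an entire family in $\calD'(X)$.

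By \eqref{eq:Pairing}, $\gamma(s)A(\alpha,\beta)$ extends to an entire family of continuous operators. Invariance under $M_H\cap K_H$ persists by analytic continuation. The $s_j$ are real linear coordinates, so each $\ell_i(s)$ has the form $\alpha(X_i)+\beta(Y_i)$ with $X_i,Y_i\in\fraka$. If $\alpha,\beta$ are real and all $s_j$ are large, then $\gamma(s)>0$ and $A(\alpha,\beta)1>0$, so the family is not zero. This proves (2).

\medskip
\noindent\textit{The intertwining property.} First let $\Re\alpha,\Re\beta\in\fraka_+^*$, $f\in I^G(\nu)$ and $h\in H$. By Proposition~\ref{prop:Kernel}~(1) the function $\Phi(g)=K_{\alpha,\beta}(g,e)f(hg)$ satisfies $\Phi(gp)=p^{-2\rho}\Phi(g)$, and it is bounded on $K$. Formula \eqref{eq:InvariantIntegral}, applied with the element $h^{-1}$, gives
\[ \int_KK_{\alpha,\beta}(k,h)f(k)\td k=\int_KK_{\alpha,\beta}(k,e)f(hk)\td k. \]
The right side is smooth in $h$, and as an operator on $f$ it commutes with left translation by $H$. The left side transforms under $h\mapsto hp_H$ by $p_H^\alpha$, so by \eqref{eq:CharacterPH} it lies in $I^H(\nu')$. Its restriction to $K_H$ is $A(\alpha,\beta)f$. Hence
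\[ A(\alpha,\beta)\,\pi_\nu(h)=\tau_{\nu'}(h)\,A(\alpha,\beta),\qquad h\in H. \]
The operators $\pi_\nu(h)$ and $\tau_{\nu'}(h)$ are compositions of a fixed diffeomorphism with multiplication by an entire family of smooth functions. After multiplication by $\gamma(s)$, both sides of the identity are therefore entire in $(\alpha,\beta)$. So it holds wherever $\gamma(s)\neq0$, and by continuity at every regular point of $A(\alpha,\beta)$. This proves (3).\qed

\end{document}
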